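\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,paralist,algorithm}
\usepackage[noend]{algpseudocode}
\newenvironment{reminder}[1]{\bigskip\noindent{\bf Reminder of #1 }\em}{\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Super Strong ETH is True for Tree-like Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every unsatisfiable $k$-CNF on $n$ variables has a tree-like resolution refutation of size $2^{n(1-\Omega(1/k))}$. It has been open whether savings of order $1/k$ are the best possible, that is, whether the ``Super Strong ETH'' holds for backtracking (DPLL) algorithms. A line of work begun by Pudl\'ak and Impagliazzo (2000) led to the lower bound $2^{n(1-\tilde O(k^{-1/3}))}$.

We close this gap. For every $k$ there are unsatisfiable $k$-CNFs whose tree-like refutations all have size $2^{n(1-O(1/k))}$. For regular resolution and for resolution width we bound the savings by $O(\log k/k)$. The bound for regular resolution holds for random $k$-SAT, where it is tight. The proofs build on the idea with which Vyas (2018) refuted Super Strong ETH for random $k$-SAT: the savings are governed by the number of critical clauses of a planted assignment.
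\end{abstract}

\section{Introduction}

Backtracking is the classical method for $k$-SAT. A DPLL algorithm picks a variable, tries both values, and backs up when a clause is falsified. On an unsatisfiable formula its run is a tree-like resolution refutation. A lower bound on the size of such refutations therefore applies to every rule for picking variables, even a computationally unbounded one.

If a size bound has the form $2^{n(1-\epsilon_k)}$, we call $\epsilon_k$ its \emph{savings}. Two hypotheses about $k$-SAT algorithms have natural versions for a proof system $\Pi$:
\begin{compactitem}
\item \textbf{Strong ETH for $\Pi$.} There are unsatisfiable $k$-CNFs, with $n$ arbitrarily large, that need $\Pi$-refutations of size $2^{n(1-\epsilon_k)}$, where $\epsilon_k\to0$ as $k\to\infty$.
\item \textbf{Super Strong ETH for $\Pi$.} The same holds with $\epsilon_k=O(1/k)$.
\end{compactitem}

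Tree-like resolution always achieves savings $\Omega(1/k)$~\cite{BT17}, so the second statement is the strongest that could be true for it. The known lower bounds fall short of it by a power of $k$. This paper is about that gap: can a perfect choice of branching variables always save more than $O(1/k)$?

\subsection{Prior Work}

Pudl\'ak and Impagliazzo~\cite{PI00} proved Strong ETH for tree-like resolution, with $\epsilon_k=O(k^{-1/8})$. Beck and Impagliazzo~\cite{BI13} improved this to $\tilde O(k^{-1/4})$ and proved Strong ETH for regular resolution. Bonacina and Talebanfard reached $\tilde O(k^{-1/3})$ for tree-like size and for width~\cite{BT16}, and $\tilde O(k^{-1/4})$ for regular and slightly irregular resolution~\cite{BT17}. Efremenko and Itsykson~\cite{EI25} extended Strong ETH to depth-$n$ resolution over parities. To our knowledge, no bound $\epsilon_k\le k^{-1+o(1)}$ was known for any of these systems. Random $k$-CNFs need resolution size $2^{\Omega(n)}$~\cite{CS88}, but we know of no earlier Strong ETH bound for them.

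On the algorithmic side, Scheder and Talebanfard~\cite{ST20} proved Super Strong ETH for the PPSZ algorithm with small resolution width. Their instances are satisfiable, and the variable order is random. Vyas~\cite{Vya18} (see also~\cite{VW21}) showed that the PPZ algorithm~\cite{PPZ99} has savings $\Omega(\log k/k)$ on random $k$-SAT, and Lincoln and Yedidia~\cite{LY20} obtained $\Omega(\log^2k/k)$ by another algorithm. A refutation of ETH by an algebraic algorithm was recently announced~\cite{OAI26}. The results below are unconditional and are not affected by it.

\subsection{Our Results}

Our main theorem shows that the worst-case savings of tree-like resolution are $\Theta(1/k)$. We have not optimized the constant.

\begin{theorem}\label{thm:tree}
For every $k$ and all sufficiently large $n$, there is an unsatisfiable $k$-CNF on $n$ variables, with $O_k(n)$ clauses, whose tree-like resolution refutations all have size at least $2^{n(1-210/k)}$.
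\end{theorem}

The starting point is the analysis in~\cite{Vya18}. A clause is \emph{critical} for a variable if that variable supplies its only true literal. At the satisfiability threshold, a planted assignment has $\Theta(k)$ critical clauses per variable, and this is where the factor $\log k$ in the savings comes from. So we look for an unsatisfiable formula with $2^{n-O(n/k)}$ near-solutions, each with only $O(1)$ critical clauses per variable. A pigeonhole formula in which each pigeon uses $k/2$ bits to choose from a random list of holes has this property.

We also use the change of measure from~\cite{Vya18,ACO08}: a sufficiently unlikely event stays unlikely when we pass between the planted and the unplanted distribution. We prove that a decision tree almost never destroys expansion on a uniformly random assignment (Section~\ref{sec:random}), and transfer this to near-solutions (Section~\ref{sec:planted}).

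Next, by bounding the critical clauses of a random formula from above, we determine the savings on random $k$-SAT. The lower bound extends to regular resolution.

\begin{theorem}\label{thm:regular}
Let $k$ be sufficiently large and let $F$ be a random $k$-CNF with $n$ variables and $M$ clauses, where $2^{k-1}n\le M\le k2^kn$. With high probability, if $F$ is unsatisfiable then
\begin{compactenum}[(i)]
\item every regular resolution refutation of $F$ has size at least $2^{n(1-115\ln k/k)}$, and
\item $F$ has a tree-like refutation of size at most $2^{n(1-\ln k/(3k))}$.
\end{compactenum}
\end{theorem}

For $M\ge 2^kn\ln2$ the formula is unsatisfiable with high probability, by the first moment bound. Thus the worst-case savings of regular resolution are $\tilde\Theta(1/k)$. The two theorems also show that random formulas are not the hardest ones for tree-like resolution. Our last result concerns width.

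\begin{theorem}\label{thm:width}
For every sufficiently large $k$ and all sufficiently large $n$, there is an unsatisfiable $k$-CNF on $n$ variables whose resolution refutations all contain a clause with $n(1-O(\log k/k))$ literals.
\end{theorem}

We do not settle whether the factor $\log k$ is needed for regular resolution in the worst case, or whether Strong ETH holds for unrestricted resolution.

\section{Preliminaries}

\paragraph*{Notation}
The width $k$ is fixed and $n\to\infty$. An event holds \emph{whp} if its probability tends to $1$. We write $\log$ for the base $2$ logarithm and $\ln$ for the natural one. A $k$-CNF has clauses of at most $k$ literals. In a random $k$-CNF the clauses are independent, and each has $k$ distinct uniformly chosen variables with uniform signs.

\paragraph*{Three Resolution Systems}
\begin{compactitem}
\item A \emph{resolution} refutation of $F$ derives the empty clause from the clauses of $F$. Each step infers $A\vee B$ from $A\vee x$ and $B\vee\neg x$, and $x$ is its \emph{pivot}. The size is the number of clauses.
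\item It is \emph{regular} if no variable is the pivot twice on one path of the derivation.
\item It is \emph{tree-like} if the derivation is a tree.
\end{compactitem}

A \emph{decision tree for $F$} queries variables, never twice on one path, and the partial assignment at each leaf falsifies a clause of $F$. We use the standard correspondence: a tree-like refutation of size $S$ gives a decision tree with at most $S$ leaves, and a decision tree with $S$ nodes gives a tree-like refutation of size at most $S$. We identify each node with its partial assignment.

\subsection{Structural properties of bipartite graphs}

We need the van der Waerden bound on the permanent.

\begin{lemma}[\cite{Ego81,Fal81}]\label{lem:vdw}
A $D$-regular bipartite multigraph with $m$ vertices on each side has at least $D^m\,m!/m^m\ge(D/e)^m$ perfect matchings.
\end{lemma}

For a set $S$ of left vertices, let $N(S)$ be its neighborhood. A bipartite graph is \emph{$s$-Hall} if $|N(S)|\ge|S|$ whenever $|S|\le s$. It has \emph{$s$-surplus} if $|N(S)|>|S|$ whenever $1\le|S|\le s$. Deleting one right vertex and any left vertices from a graph with $s$-surplus leaves an $s$-Hall graph. The next lemma restores the surplus. It is a form of the closure argument used, for example, in~\cite{BG03,AHI05}.

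\begin{lemma}\label{lem:closure}
Suppose $G$ is $s$-Hall and $|N(S)|>|S|$ whenever $s\le|S|\le2s$. Then there is a possibly empty set $T$ of fewer than $s$ left vertices such that $T$ can be matched onto $N(T)$, and deleting $T$ and $N(T)$ leaves a graph with $s$-surplus.
\end{lemma}

\begin{proof}
Take a largest $T$ with $|N(T)|\le|T|\le2s$. The hypothesis gives $|T|<s$, so Hall's theorem matches $T$ onto $N(T)$. If $S$ is disjoint from $T$ and $1\le|S|\le s$, then $|N(S\cup T)|>|S|+|T|$ by maximality. Hence $|N(S)\setminus N(T)|>|S|$.
\end{proof}

\section{Pigeonhole Formulas and Random Assignments}\label{sec:random}

Fix $\ell\ge100$, let $m$ be sufficiently large in terms of $\ell$, and put $n=\ell m$. Our formula is a binary encoding of the graph pigeonhole principle of~\cite{BW01}.

\begin{definition}
Let $\pi=(\pi_a)_{a\in\{0,1\}^\ell}$ be permutations of $[m]$. Each \emph{pigeon} $i\in[m]$ has a block $x_i$ of $\ell$ variables, and the \emph{point} $x_i=a$ sends it to the \emph{hole} $\pi_a(i)$. The formula $F_\pi$ has the clauses
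\begin{compactitem}
\item ``$x_i\ne a$'' whenever $\pi_a(i)=m$, and
\item ``$x_i\ne a$ or $x_j\ne b$'' whenever $i\ne j$ and $\pi_a(i)=\pi_b(j)$.
\end{compactitem}
\end{definition}

This is a $2\ell$-CNF with at most $4^\ell m$ clauses. It is unsatisfiable because it puts $m$ pigeons into distinct holes of $[m-1]$.

A partial assignment $\alpha$ confines $x_i$ to a subcube $Q_i(\alpha)\subseteq\{0,1\}^\ell$. We call its dimension $d_i(\alpha)$ the \emph{dimension} of pigeon $i$, and write $\dim\alpha=\sum_id_i(\alpha)$. Pigeon $i$ \emph{sees} the holes $\pi_a(i)$ with $a\in Q_i(\alpha)$. A set of pigeons sees a hole if one of its members does. Put
\[
s_r=\lceil m/r^6\rceil .
\]

\begin{definition}
A partial assignment is \emph{$r$-expanding} if every set of $s_r$ pigeons of dimension at least $r$ sees all but fewer than $s_r$ holes.
\end{definition}

We need this property down to constant $r$, where there are too many subcubes for a union bound. Instead we use the fact that a decision tree must choose each query before it learns the answer.

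\begin{lemma}\label{lem:expand}
For independent uniformly random permutations $\pi_a$, the following hold whp.
\begin{compactenum}[(a)]
\item No pigeon is sent to the same hole by three points.
\item Under the empty assignment, every set $S$ of pigeons with $0<|S|<m$ sees more than $|S|$ holes.
\item For every decision tree and every $r\in[100,\ell]$, the path of a uniformly random assignment contains a node that is not $r$-expanding with probability at most $2^{-5m}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Property (a) fails with probability at most $8^\ell/m$. If (b) fails, then some $S$ has the same image under all the $\pi_a$. This has probability at most $\sum_{j=1}^{m-1}\binom mj^{2-2^\ell}=o(1)$.

For (c), fix $r$ and write $s=s_r$ and $R=r^7$. Let $X$ be a set of $s$ holes. A set $Q$ of points \emph{misses} $X$ for pigeon $i$ if $\pi_a(i)\notin X$ for all $a\in Q$. Define $\phi_i(Q)$ on subcubes as follows.
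\begin{compactitem}
\item If $\dim Q<r$, it is $0$.
\item If $\dim Q=r$, it is $1$ when $Q$ misses $X$ for $i$, and $0$ otherwise.
\item If $\dim Q>r$, it is the maximum, over the free coordinates of $Q$, of the average of $\phi_i$ on the two halves obtained by fixing that coordinate.
\end{compactitem}
So $\phi_i(\{0,1\}^\ell)$ is the largest fraction of leaves that miss $X$ in a complete query tree of depth $\ell-r$ on the block $x_i$. Call $i$ \emph{exposed} for $X$ if this fraction exceeds $2^{r-R}$.

\medskip\noindent\emph{Few pigeons are exposed.}
Let $R'=\min(R,\ell)$ and $L=2^{\ell-R'}$. An exposed pigeon has a tree with at least $L$ leaves that miss $X$. Call the union of any $L$ leaves of a complete tree of depth $\ell-r$ a \emph{witness}. A witness has $L2^r$ points.

To specify a witness, first give the top of the tree, down to the nodes of dimension $R'$. There are $2^{\ell-j}$ nodes of dimension $j$, each with $j$ possible queries. By concavity,
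\[
\sum_{j=R'+1}^{\ell}2^{\ell-j}\log j\le L\sum_{i\ge1}2^{-i}\log(R'+i)\le L\log(R'+2),
\]
so there are at most $(R'+2)^L$ tops. A top has $L$ leaves, each containing $3^{R'}$ subcubes, and we choose $L$ of these subcubes. The number of witnesses is therefore at most
\[
(R'+2)^L\binom{L3^{R'}}{L}\le\big(e(R+2)3^R\big)^L\le4^{RL}.
\]

Any $j$ specified values of a random permutation all avoid $X$ with probability at most $(1-s/m)^j$, and the permutations are independent. Take a union bound over $X$, over sets of $\lceil s/2\rceil$ pigeons, and over a witness for each pigeon. The probability that some $X$ has $\lceil s/2\rceil$ exposed pigeons is at most
\begin{align*}
4^m\left(4^Re^{-2^r/r^6}\right)^{L\lceil s/2\rceil}
&\le4^m2^{-Rs/2}&&\text{[since $2^r\ge3r^{13}$ for $r\ge100$]}\\
&\le4^m2^{-rm/2}=o(1).&&\text{[since $Rs\ge rm$]}
\end{align*}
So whp, for every $r$ and every $X$, fewer than $s/2$ pigeons are exposed. Fix such a $\pi$.

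\medskip\noindent\emph{Following a random assignment.}
Fix a decision tree, a set $S$ of $s$ pigeons and a set $X$ of $s$ holes. Along the path of a uniform assignment, $\prod_{i\in S}\phi_i(Q_i(\alpha))$ is a nonnegative supermartingale. Indeed, a query changes at most one factor, and it does not increase that factor on average.

The product starts at most $2^{-(R-r)s/2}\le2^{-(r-1)m/2}$. It equals $1$ at any node where all pigeons of $S$ have dimension at least $r$ and see no hole of $X$. Hence the path meets such a node with probability at most $2^{-(r-1)m/2}$. Summing over at most $4^m$ pairs $(S,X)$ proves (c).
\end{proof}

\section{From Random Assignments to Planted Matchings}\label{sec:planted}

This section proves the main theorem.

\begin{reminder}{Theorem~\ref{thm:tree}}
For every $k$ and all sufficiently large $n$, there is an unsatisfiable $k$-CNF on $n$ variables, with $O_k(n)$ clauses, whose tree-like resolution refutations all have size at least $2^{n(1-210/k)}$.
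\end{reminder}

Fix $\pi$ as in Lemma~\ref{lem:expand} and a decision tree for $F_\pi$. Our near-solutions are the analogue of Haken's critical assignments~\cite{Hak85}.

\begin{definition}
A \emph{placement} $\mu$ names one pigeon as the \emph{spare} and gives a point $\mu_i$ to every other pigeon $i$, so that these $m-1$ pigeons occupy all the holes of $[m-1]$. It is \emph{consistent} with $\alpha$ if $\mu_i\in Q_i(\alpha)$ for every $i$ other than the spare.
\end{definition}

At most $m2^{\dim\alpha}$ placements are consistent with $\alpha$. We will show that many placements are consistent with nodes of dimension $O(m)$, so there must be many such nodes. On the way down the tree we keep the spare able to change places with many other pigeons.

\begin{definition}
Let $\mu$ be consistent with $\alpha$. The \emph{$r$-reach} of $(\alpha,\mu)$ is the smallest set of pigeons that contains the spare and contains every pigeon of dimension at least $r$ whose hole is seen by the set. The pair is \emph{$r$-mobile} if the spare has dimension at least $r$ and the $r$-reach sees all but fewer than $s_r$ holes.
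\end{definition}

Since $s_{r-1}\ge s_r$, an $r$-mobile pair is also $(r-1)$-mobile.

\begin{lemma}\label{lem:start}
There are at least $2^{n-2m}$ placements, and each forms an $\ell$-mobile pair with the root.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:vdw}, at least $2^ne^{-m}$ assignments send the pigeons bijectively to $[m]$. Make the pigeon in hole $m$ the spare. By Lemma~\ref{lem:expand}(a), each placement arises at most twice. This gives the count.

Let $S$ be the $\ell$-reach of a placement at the root. Every hole of $[m-1]$ seen by $S$ is occupied by a member of $S$, and the spare occupies no hole. So $S$ sees at most $|S|$ holes. By Lemma~\ref{lem:expand}(b), $S$ contains every pigeon, and so it sees every hole.
\end{proof}

We go down the tree one dimension at a time. Put $t_r=m/r^3$. For $100\le r\le\ell+1$, let $\mathcal A_r$ be the set of nodes $\alpha$ that are the first on their path to satisfy
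\[
\#\{i:d_i(\alpha)\ge j\}\le t_j\qquad\text{for all $j$ with }r\le j\le\ell .
\]
No node of $\mathcal A_r$ lies below another one, and $\mathcal A_{\ell+1}$ consists of the root. The point of the next lemma is that its losses are summable over $r$.

\begin{lemma}\label{lem:level}
Let $100\le r\le\ell$, and let $\alpha\in\mathcal A_{r+1}$ be $r$-expanding. If $\alpha$ is in $Z$ many $r$-mobile pairs, then there are at least $2^{-4m/r^2}Z$ many $r$-mobile pairs $(\beta,\mu)$ with $\beta\in\mathcal A_r$ equal to or below $\alpha$.
\end{lemma}

\begin{proof}
Write $s=s_r$, and let $K_0$ be the set of pigeons of dimension at least $r$ at $\alpha$. If $|K_0|\le t_r$, then $\alpha\in\mathcal A_r$ and we are done. Assume $|K_0|>t_r$.

A \emph{state} $(\beta,K,\nu)$ consists of
\begin{compactitem}
\item a node $\beta$ equal to or below $\alpha$,
\item a set $K\subseteq K_0$ of pigeons that were not queried between $\alpha$ and $\beta$, and
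\item points $\nu_i\in Q_i(\beta)$, for $i\notin K$, that send these pigeons to distinct holes of $[m-1]$.
\end{compactitem}
Let $B$ be the set of remaining holes of $[m-1]$, so $|B|=|K|-1$. The \emph{graph} of the state joins each pigeon of $K$ to the holes of $B$ that it sees, and $N(\cdot)$ refers to this graph. The \emph{class} of the state is the set of placements that extend $\nu$ and are consistent with $\beta$. Pigeons in $K$ have the same subcubes as at $\alpha$, so $r$-expansion applies to them.

The initial states are the triples $(\alpha,K_0,\nu)$ in which $\nu$ is the restriction of some $\mu$ with $(\alpha,\mu)$ $r$-mobile. Their classes are disjoint and have total size at least $Z$.

To \emph{fix} a set $U\subseteq K$, we discard the placements whose spare is in $U$ and split the rest of the class according to the points given to $U$. In each branch we add these points to $\nu$ and remove $U$ from $K$. We run Algorithm~\ref{alg} from every initial state, following all branches.

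\begin{algorithm}[H]
\caption{Moving from $\mathcal A_{r+1}$ to $\mathcal A_r$}\label{alg}
\begin{algorithmic}[1]
\Procedure{Descend}{$\beta,K,\nu$}
\Loop
\State Apply Lemma~\ref{lem:closure} to the graph and fix the set $T$. Call its pigeons \emph{closed}.
\While{$\beta\notin\mathcal A_r$ and $\beta$ queries a pigeon outside $K$}
\State Move $\beta$ to the child that agrees with $\nu$.
\EndWhile
\If{$\beta\in\mathcal A_r$} output the state and stop.
\EndIf
\State Fix $\{u\}$, where $u\in K$ is the pigeon queried at $\beta$. Call $u$ \emph{named}.
\EndLoop
\EndProcedure
\end{algorithmic}
\end{algorithm}

The node $\beta$ is never a leaf. A clause falsified at $\beta$ would involve only pigeons of dimension $0$. These lie outside $K$, and $\nu$ satisfies all clauses on them.

\medskip\noindent\emph{The graph is $s$-Hall at line 3.}
Consider an initial state, obtained from an $r$-mobile pair $(\alpha,\mu)$, and suppose $|N(S)|<|S|$. The members of $S$ other than the spare occupy distinct holes of $N(S)$. So $S$ contains the spare, and every hole of $N(S)$ is occupied by a member of $S$. Therefore $S$ contains the $r$-reach, and $|S|>|N(S)|>|B|-s\ge s$.

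In later rounds, the graph comes from one with $s$-surplus by deleting one pigeon and one hole.

\medskip\noindent\emph{Few pigeons are closed.}
We claim that throughout each run
\begin{equation}\label{eq:inv}
\text{fewer than $s$ pigeons have been closed,}\qquad\text{and}\qquad|B|\ge(r^2+1)s.
\end{equation}
More than $t_r-1$ pigeons have dimension at least $r$ at $\beta$, because a query lowers this count by at most one. Each of them is in $K$, closed, or named. Every named pigeon except possibly the latest has been queried since $\alpha$. If it still has dimension at least $r$, it had dimension at least $r+1$ at $\alpha$, and there are at most $t_{r+1}$ such pigeons. So whenever fewer than $2s$ pigeons have been closed,
\[
|B|\ge t_r-t_{r+1}-2s-3\ge\frac{2m}{r^4}-2s-3\ge(r^2+1)s .
\]

Suppose \eqref{eq:inv} holds before line 3. By $r$-expansion, any $S\subseteq K$ with $s\le|S|\le2s$ has $|N(S)|>|B|-s\ge2s$. So Lemma~\ref{lem:closure} applies. In every branch $T$ occupies exactly $N(T)$, so the new graph has $s$-surplus. Fewer than $2s$ pigeons are now closed, so the bound on $|B|$ still holds. At $\alpha$, no closed pigeon sees any hole of the current $B$. By $r$-expansion there are fewer than $s$ closed pigeons. This proves \eqref{eq:inv} by induction.

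\medskip\noindent\emph{The output is $r$-mobile.}
Let $\mu$ be in the class of an output state $(\beta,K,\nu)$. Its spare is in $K$, so it has dimension at least $r$. Let $S$ be the intersection of $K$ with the $r$-reach of $(\beta,\mu)$. Every hole of $N(S)$ is occupied by a pigeon of $K$, and that pigeon is then in $S$. As $S$ contains the spare, $|N(S)|<|S|$. The graph has $s$-surplus, so $|S|>s$. By $r$-expansion, $S$ sees all but fewer than $s$ holes.

\medskip\noindent\emph{Few placements are discarded.}
Consider one fixing step. Let $P$ be the size of the class and $P'$ the number of placements kept. We compare them by switching, in the manner of~\cite{JS89}.

Suppose a named pigeon $u$ is fixed, and that it sees $g$ holes of $B$. By the surplus, $g\ge1$. Given a placement with spare $u$ and one of these holes, move $u$ into the hole and make its occupant the spare. The result is kept. It determines the hole and the former occupant, and by Lemma~\ref{lem:expand}(a) it determines that occupant's former point up to two choices. Thus $g(P-P')\le2P'$, or
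\begin{equation}\label{eq:named}
P\le(1+2/g)P'.
\end{equation}

Suppose a closed set $T$ is fixed, and choose points that match $T$ onto $N(T)$. In a placement whose spare is in $T$, exactly one hole of $N(T)$ is occupied by a pigeon $v\in K\setminus T$. Give $T$ the chosen points and make $v$ the spare. The result is kept. To recover the original placement, it suffices to give its spare, its points on the rest of $T$, and one of at most two points for $v$. Write $d_i=d_i(\alpha)$. Since the spare has dimension at least $1$, there are at most $|T|\prod_{i\in T}2^{d_i}$ possibilities. Hence
\begin{equation}\label{eq:closed}
P\le P'\prod_{i\in T}2^{d_i+1}.
\end{equation}

We now multiply the factors in \eqref{eq:named} and \eqref{eq:closed} along one run. Fewer than $s$ named pigeons have $g<r^2$. Otherwise $s$ of them would see, at $\alpha$, fewer than $r^2s$ holes of the final $B$, contradicting \eqref{eq:inv} and $r$-expansion. So the named pigeons contribute at most $3^se^{2m/r^2}$. For the closed pigeons,
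\[
\sum_{i\text{ closed}}(d_i+1)\le(r+1)s+\sum_{j>r}\#\{i:d_i\ge j\}\le(r+1)s+\sum_{j>r}t_j\le(r+1)s+\frac m{2r^2}.
\]
The logarithm of the whole product is thus at most $(2\log e+\frac12)m/r^2+(r+3)s\le4m/r^2$.

Weight each class by the product of the factors in its history. By \eqref{eq:named} and \eqref{eq:closed}, the total weighted size never decreases. So the output classes have total size at least $2^{-4m/r^2}Z$. They are disjoint, and the lemma follows.
\end{proof}

It remains to combine the levels.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $W_{\ell+1}$ be the number of placements. For $100\le r\le\ell$, let $W_r$ be the number of $r$-mobile pairs whose node is in $\mathcal A_r$. In both cases the pairs counted by $W_{r+1}$ are $r$-mobile.

We first change measure from uniform assignments to placements. A uniform assignment passes through $\alpha$ with probability $2^{\dim\alpha-n}$, and at most $m2^{\dim\alpha}$ placements are consistent with $\alpha$. By Lemma~\ref{lem:expand}(c), the nodes of $\mathcal A_{r+1}$ that are not $r$-expanding account for at most $m2^{n-5m}$ pairs. Lemma~\ref{lem:level}, applied to the other nodes, gives
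\[
W_r\ge2^{-4m/r^2}\left(W_{r+1}-m2^{n-5m}\right).
\]
Since $\sum_{r\ge100}4/r^2<0.05$, Lemma~\ref{lem:start} yields
\[
W_{100}\ge2^{n-2.05m}-\ell m2^{n-5m}\ge2^{n-2.1m}.
\]
Every $\beta\in\mathcal A_{100}$ has $\dim\beta\le99m+\sum_{j\ge100}t_j\le99.1m$. Therefore
\[
|\mathcal A_{100}|\ge\frac{2^{n-2.1m}}{m2^{99.1m}}\ge2^{n-102m},
\]
and the decision tree has at least this many leaves.

The theorem is trivial for $k\le210$. For larger $k$ and arbitrary large $n$, take $\ell=\lfloor k/2\rfloor$ and $m=\lfloor n/\ell\rfloor$, leaving fewer than $\ell$ variables unused. Since $102/\ell\le206/k$, every tree-like refutation of $F_\pi$ has size at least $2^{n-\ell-206n/k}\ge2^{n(1-210/k)}$.
\end{proof}

\section{Regular Resolution and Width}

We turn to random formulas. Lemma 3.1 of~\cite{Vya18} shows that many clauses have become unit clauses once a small multiple of $n\ln k/k$ variables remain unassigned. We need a converse for a large multiple, and it must hold for every set of remaining variables. Let $k$ be sufficiently large and put $s=\lceil6n\ln k/k\rceil$.

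\begin{definition}
Let $y$ be an assignment and let $J,P$ be sets of variables. A clause is \emph{$(J,P)$-threatened} if each of its literals on a variable outside $P$ is false under $y$ and has its variable outside $J$. We call $y$ \emph{good} for $F$ if fewer than $s$ clauses of $F$ are $(J,P)$-threatened whenever $|J|=9s$ and $|P|\le3s$.
\end{definition}

For a partial assignment $\rho$, let $G(\rho)$ be the bipartite graph that joins each clause not satisfied by $\rho$ to its unassigned variables.

\begin{lemma}\label{lem:good}
If $F$ is a random $k$-CNF with $M\le k2^kn$ clauses, then whp $G(\emptyset)$ is $s$-Hall and at least half of all assignments are good.
\end{lemma}

\begin{proof}
The probability that, for some $j\le s$, some $j$ clauses lie within $j$ variables is at most
\[
\sum_{j=1}^s\binom Mj\binom nj\Big(\frac jn\Big)^{kj}\le\sum_{j=1}^s\Big(e^2k2^k(j/n)^{k-2}\Big)^j\le\sum_{j=1}^s\Big(\frac jn\Big)^j=o(1),
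\]
where we used $s\le n/8$. This gives the first claim.

Fix $y$. It suffices to consider $|P|=3s$. A $(J,P)$-threatened clause takes its literals from a set of at most $2|P|+n-|J|=n-3s$ literals. So a random clause is threatened with probability at most $2^{-k}(1-3s/n)^k\le2^{-k}k^{-18}$. As $en/s\le k$, there are at most $k^{12s}$ pairs $(J,P)$. Hence $y$ fails to be good with probability at most
\[
k^{12s}\binom Ms\big(2^{-k}k^{-18}\big)^s\le k^{12s}k^{-16s}=o(1).
\]
Markov's inequality gives the second claim.
\end{proof}

As in~\cite{BI13}, we follow a random path through a regular refutation and show that it is unlikely to end at any one clause.

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
For (i), fix $F$ as in Lemma~\ref{lem:good}, a regular refutation, and a good assignment $y$. We walk from the empty clause toward the clauses of $F$ for $n-9s$ steps. We keep a partial assignment $\rho$ that falsifies the current clause. It assigns the pivots met so far and a set $P$ of \emph{pinned} variables, and it agrees with $y$ outside $P$. Initially $\rho$ and $P$ are empty.

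In a step with pivot $x$, set $\rho(x)=y_x$ unless $x$ is pinned, and move to the premise that $\rho$ falsifies. At the start and after each step, apply Lemma~\ref{lem:closure} to $G(\rho)$, choosing $T$ and its matching by a fixed rule. Pin the variables of $N(T)$, setting each to satisfy the clause matched to it. Call the clauses of $T$ \emph{repaired}.

\medskip\noindent\emph{The walk is well defined.}
We claim that after each repair $G(\rho)$ has $s$-surplus and $|P|<s$. By induction, just before a repair the graph is $s$-Hall and $|P|<s$. Let $J$ consist of $9s$ variables that have not been pivots. If $s\le|S|\le2s$ and $|N(S)|\le|S|$, then all clauses of $S$ are $(J,P\cup N(S))$-threatened. This is impossible for good $y$, so Lemma~\ref{lem:closure} applies and restores the surplus.

After the repair $|P|<2s$. The clauses repaired so far number exactly $|P|$, and all are $(J,P)$-threatened. Hence $|P|<s$, which proves the claim. By the surplus, $\rho$ falsifies no clause of $F$, so the walk does not stop early.

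\medskip\noindent\emph{The final clause is wide.}
Let $C$ be the final clause. By regularity the $n-9s$ pivots are distinct. Suppose that a set $J$ of $9s$ of them is absent from $C$. Then no clause of $F$ used to derive $C$ contains a variable of $J$, since that variable would be a pivot twice on one path. So the clauses of $F$ that avoid $J$ imply $C$. We get a contradiction by extending $\rho$ to satisfy all of them.

Maintain a set $S$ of clauses matched in $G(\rho)$ onto a set $U$ of variables, both initially empty. Suppose some clause outside $S$ avoids $J$, is not satisfied by $\rho$, and has no literal outside $P\cup U$ that is true under $y$. Add it to $S$. As long as $|S|\le s$, Hall's condition gives an augmenting path, which adds one variable to $U$. All clauses of $S$ are $(J,P\cup U)$-threatened, so the process ends with $|S|<s$.

Now extend $\rho$ by satisfying the matched literals on $U$ and following $y$ elsewhere. This satisfies every clause that avoids $J$, and it falsifies $C$. The contradiction shows that $C$ contains more than $n-18s$ of the pivots.

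\medskip\noindent\emph{Counting final clauses.}
Run the walk with a uniformly random $y$, aborting if a step cannot be carried out. The walk reads $y_x$ only when an unpinned $x$ is the pivot, and that bit is uniform given the past. Fix a clause $C$. If $y$ is good and the walk ends at $C$, then at least $n-19s$ variables of $C$ are read, and each bit read falsifies its literal in $C$. This has probability at most $2^{-(n-19s)}$. At least half of all $y$ are good, so the refutation has at least $2^{n-19s-1}\ge2^{n(1-115\ln k/k)}$ clauses.

\medskip
For (ii), query the variables in a fixed order until a clause is falsified. The expected number of internal nodes at depth $j$ is at most
\[
2^j\exp\left(-M2^{-k}\tbinom jk\big/\tbinom nk\right).
\]
Let $j_0=n(1-\ln k/(2k))$. For $j\le j_0$ this is at most $2^{j_0}$. For $j>j_0$ we have $\binom jk/\binom nk\ge k^{-2/3}$, so it is at most $2^n\exp(-nk^{-2/3}/2)\le2^{j_0}$. By Markov's inequality, the tree whp has $O(n^22^{j_0})$ nodes.
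\end{proof}

For width we return to $F_\pi$ and use the game of Atserias and Dalmau~\cite{AD08}.

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $\ell=\lfloor k/2\rfloor$. As before we may assume $n=\ell m$. Now put $r=\lceil4\log\ell\rceil$ and $s=\lceil m/\ell\rceil$. The probability that some $s$ pigeons have $r$-dimensional subcubes that all miss a common set of $s$ holes is at most $4^m(3^\ell e^{-2^r/\ell})^s=o(1)$. Fix $\pi$ for which this does not happen and Lemma~\ref{lem:expand}(b) holds.

Call $\alpha$ \emph{safe} if some set of pigeons, including all those of dimension less than $r$, can be given points consistent with $\alpha$ so that
\begin{compactitem}
\item they occupy distinct holes of $[m-1]$, and
\item the graph joining the other pigeons to the other holes of $[m-1]$ that they see is $s$-Hall.
\end{compactitem}
The empty assignment is safe by Lemma~\ref{lem:expand}(b). Unassigning variables preserves safety, and a safe assignment falsifies no clause of $F_\pi$.

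Let $\alpha$ be safe with $\dim\alpha\ge rm+(3s+1)\ell$, and let $x$ be a variable of pigeon $u$. Returning a pigeon to the graph together with its hole keeps the graph $s$-Hall. So we may assume that only the pigeons of dimension less than $r$ have points. The graph then has at least $3s+1$ pigeons and at least $3s$ holes. Any $s$ of its pigeons see more than $2s$ of these holes, so Lemma~\ref{lem:closure} applies.

Place $T$ onto $N(T)$. If $u$ still has no point, put it in any remaining hole that it sees. The graph that is left is $s$-Hall. Setting $x$ according to the point of $u$ therefore keeps the assignment safe.

If every clause of a refutation had at most $n-rm-(3s+1)\ell$ literals, we could walk from the empty clause to a clause of $F_\pi$ while keeping the negation of the current clause safe. This is impossible. Since $rm+(3s+1)\ell=O(n\log k/k)$, the theorem follows.
\end{proof}

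\end{document}
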